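\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ov}{\overline}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Stochastic Homogenization]{A Short Proof of Stochastic Homogenization for Reaction-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Lin and Zlato\v s on Wulff shapes, front speeds, and homogenization for reaction-diffusion equations with stationary ergodic reactions. Hypotheses and conclusions are unchanged. The original proof relies on Zlato\v s's bounded width theorem and on the theory of discontinuous viscosity solutions, and we use neither. We first bound the duration of the transition from $0$ to $1$ in dimensions $d\le 3$ directly, by tracing ignition backward from a point where it lasts longest. We then obtain homogenization from an elementary aiming lemma for sets in space-time. The same lemma gives the Freidlin-G\"artner formula, the Huygens principle, and the fact that the limiting interface has measure zero.
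\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background and informal discussion of the proof}
This paper concerns the large-scale behavior of solutions $0\le u\le 1$ to
\begin{equation}\label{rd}
u_t=\Delta u+f(x,u,\om)\qquad\text{on }(0,\infty)\times\RR^d,
\end{equation}
where $f\ge0$ is a stationary ergodic reaction that vanishes at $u=0,1$. One may think of $u$ as the temperature in a fire moving through randomly distributed fuel. Shrinking space and time by a factor $\ve$ gives
\begin{equation}\label{rde}
u^\ve_t=\ve\Delta u^\ve+\ve^{-1}f(\ve^{-1}x,u^\ve,\om).
\end{equation}
As $\ve\to0$, one expects $u^\ve$ to approach the characteristic function of a deterministic set whose boundary moves with a speed $c^*(e)$ depending only on its normal $e$. The level set equation for this motion is
\begin{equation}\label{hj}
\ov v_t=H(-\nabla\ov v),\qquad H(p):=c^*(p/|p|)\,|p|,\quad H(0):=0.
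\end{equation}

Lin and Zlato\v s \cite{LZ} approached this problem in three steps. For a large class of reactions in dimensions $d\le3$, solutions with compactly supported data have a deterministic asymptotic shape. Such a shape yields the speed $c^*(e)$ for each of its normals $e$. And speeds in all directions yield homogenization. Their first step rests on the bounded width theorem of \cite{Z}, and the last on the uniqueness theory for discontinuous viscosity solutions \cite{BSS} and on the Hopf and Hopf-Lax formulas. In between, the relevant limits are made uniform over translations and directions \cite[Propositions 3.4 and 3.5, Theorem 4.4]{LZ}. We replace these ingredients by the following three arguments.

\smallskip
{\it A chain of heat sources.} Say that a unit cube ignites when the reaction in it first becomes strong, and burns when $u$ becomes large around it. Each ignition can be blamed on an earlier one. Start from a cube where the delay between the two events is nearly maximal and follow the blame backward. Maximality forces the $k$-th cube to lie within distance $Ck$ of the first. If the delay is long, then $N$ of these cubes release heat together for a long time, and this raises the temperature by a multiple of $\sum_{k\le N}k^{2-d}$. Since $u\le 1$, the delay is bounded when $d\le3$.

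\smallskip
{\it Recentering.} An almost sure limit observed from the origin can also be observed from suitable points $z_\ve\to y$, for any $y\in\RR^d$. All our comparisons have room to spare, so this suffices, and no uniformity in positions or directions is needed.

\smallskip
{\it Aiming.} Suppose that a set advancing with speed at most $c^*$ meets one retreating with speed at least $c^*$. From a common point, walk backward in time in both sets, always using the speed bounds in the direction of the segment joining the two walkers. Their squared distance grows by only $O(h^2)$ in a step of length $h$, so the sets already touched at time zero. We apply this one fact to the limits of $u^\ve$, to the level sets of $\ov v$, and to cones.

\subsection{Relation to earlier work}
The theorems proved here are those of \cite{LZ}. We also keep several ideas from that paper: the subadditive passage times, the view of a large Wulff shape as a half-space near a smooth boundary point, localization by finite speed of propagation, and the supersolution used to prove exclusivity. The study of the sets where $u^\ve\to0$ and $u^\ve\to1$ goes back to Barles and Souganidis \cite{BS}.

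Proposition \ref{delay} below is the part of the bounded width theorem of Zlato\v s \cite{Z} that we need, stated in terms of times. The two mechanisms behind it are his: a weak reaction cannot carry small values of $u$ as fast as large values spread, and a line of sources has infinite potential when $d\le3$. The proof in \cite{Z} uses compactness and limiting solutions. Our selection of the sources allows one application of Duhamel's formula to replace that analysis.

Lemma \ref{aim} is the extremal aiming argument of Krasovskii and Subbotin \cite{KS} from differential games, and Lemma \ref{levels} is a version of the stability property that defines Subbotin's minimax solutions \cite{S}. What we add is the observation that the limits of solutions to \eqref{rde} have this property as a direct consequence of the existence of front speeds. Lemma \ref{center} is a weak form of the familiar combination of Egorov's theorem with the ergodic theorem, which is also used in \cite{LZ}. We prove it in the manner of Maker \cite{Maker}.

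For periodic media, the Freidlin-G\"artner formula \cite{GF} was proved for general reactions by Weinberger \cite{W} and Rossi \cite{R}, and Guo, Hamel, and Rossi \cite{GHR1,GHR2} have recently studied normal speeds and the Huygens principle by means of pulsating fronts. For random media, Zhang and Zlato\v s \cite{ZZ} obtained exclusive front speeds in all directions for pure ignition reactions with a finite range of dependence in dimensions $d\le3$. Their work uses both \cite{Z} and \cite{LZ}. We know of no other proof of the theorems below.

\subsection{Hypotheses and main results}
Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space with a measurable, measure-preserving action $\{\TT_y\}_{y\in\RR^d}$ of $\RR^d$. Our standing hypotheses on the measurable function $f:\RR^d\times[0,1]\times\Omega\to[0,\infty)$ are as follows.
\begin{enumerate}
\item[(R1)] $f$ is Lipschitz in $(x,u)$ with constant $M\ge1$ and vanishes for $u\in\{0,1\}$. Also, $f(x,u,\om)\ge f_0(u)$, where $f_0$ is Lipschitz, zero on $[0,\theta_0]\cup\{1\}$, and positive on $(\theta_0,1)$, for some $\theta_0\in(0,1)$.
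\item[(R2)] $f(x+y,u,\om)=f(x,u,\TT_y\om)$ for all $x,y,u,\om$.
\item[(R3)] Events invariant under all $\TT_y$ have probability $0$ or $1$.
\end{enumerate}
We call $f$ an {\it ignition reaction} if, for some $\theta>0$, it vanishes for $u\le\theta$ and is non-increasing in $u\in[1-\theta,1]$. Let $c_0>0$ be the speed of the traveling front for $u_t=\Delta u+f_0(u)$. Two of the statements below require a further hypothesis, written $f\in\mathcal F(f_0,M,\zeta,\xi)$ in \cite{LZ}.
\begin{enumerate}
\item[(R4)] There are $\zeta\in(0,c_0^2/4)$ and $\xi>0$ such that $f(x,u,\om)\ge\xi$ whenever
\[
\inf\{a\ge0\mid f(x,a,\om)>\zeta a\}\le u\le\theta_0.
\]
\end{enumerate}

Aronson and Weinberger \cite{AW} showed that for each $a\in(\theta_0,1)$ there is $R(a)$ such that the solution of $u_t=\Delta u+f_0(u)$ starting from $a\chi_{B_{R(a)}}$ satisfies $\inf_{|x|\le ct}u(t,x)\to1$ as $t\to\infty$, for every $c<c_0$. Here $B_r:=B_r(0)$. We put $\theta_1:=\frac{1+\theta_0}2$, $R_0:=R(\theta_1)$, and
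\[
g_0:=\theta_1\chi_{B_{R_0}},\qquad g_{e,a,b}:=a\chi_{\{x\cdot e<0\}}+b\chi_{\{x\cdot e\ge0\}},\qquad g_e:=g_{e,\theta_1,0}
\]
for $e\in\Sd$. The solution of \eqref{rd} with initial data $g$ is denoted by $u[g]$.

\begin{definition}\label{defs}
(i) A set $\calS=\{re\mid e\in\Sd,\ 0\le r<w(e)\}$, with $w$ continuous and positive, is a {\it deterministic Wulff shape} if almost surely, for all $\delta\in(0,1)$,
\[
\lim_{t\to\infty}\inf_{(1-\delta)t\calS}u[g_0](t,\cdot)=1\qquad\text{and}\qquad
\lim_{t\to\infty}\sup_{\RR^d\setminus(1+\delta)t\calS}u[g_0](t,\cdot)=0.
\]

(ii) A number $c^*(e)$ is a {\it deterministic front speed} in direction $e$ if almost surely, for all compact $K\subseteq\{x\cdot e>0\}$,
\[
\lim_{t\to\infty}\inf_{t(c^*(e)e-K)}u[g_e](t,\cdot)=1\qquad\text{and}\qquad
\lim_{t\to\infty}\sup_{t(c^*(e)e+K)}u[g_e](t,\cdot)=0.
\]

(iii) This speed is {\it exclusive} if there are deterministic functions $\beta_{K,e}:(0,1]\to(0,1]$, tending to $0$ at $0$, such that almost surely, for all such $K$ and all $\alpha\in(0,1]$,
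\[
\limsup_{t\to\infty}\sup_{t(c^*(e)e+K)}u[g_{e,1,\alpha}](t,\cdot)\le\beta_{K,e}(\alpha).
\]
\end{definition}

A vector $e\in\Sd$ is a {\it unit outer normal} of a convex $\calS$ if, for some $p\in\partial\calS$, it is the only unit vector satisfying $\calS\subseteq\{(x-p)\cdot e\le0\}$.

When front speeds exist in all directions, $c^*$ is positive and Lipschitz (Lemma \ref{local}). For an open $A\subseteq\RR^d$, let then $\ov v$ be the continuous viscosity solution of \eqref{hj} with uniformly continuous data $\ov v_0$ that are positive on $A$, zero on $\partial A$, and negative elsewhere. Define
\[
\Theta^{A,c^*}:=\{(t,x)\mid t>0,\ \ov v(t,x)>0\},\qquad
\Theta^{A,\calS}:=\{(t,x)\mid t>0,\ x\in A+t\calS\}.
\]
The choice of $\ov v_0$ does not matter (Lemma \ref{theta}). Finally, let $B_r(A):=A+B_r$ and $A^0_r:=A\setminus\ov{B_r(\partial A)}$ for $r>0$, with $B_0(A):=\ov A$ and $A^0_0:=A$.

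\begin{thm}[{\cite[Theorem 1.4]{LZ}}]\label{main}
Assume (R1)--(R3), and let $A\subseteq\RR^d$ be open.

(i) If $d\le3$ and (R4) holds, then a deterministic Wulff shape exists.

(ii) Any deterministic Wulff shape $\calS$ is convex. For each of its unit outer normals $e$, a deterministic front speed exists and equals
\begin{equation}\label{ifg}
c^*(e)=\sup_{e'\in\Sd}w(e')\,e'\cdot e.
\end{equation}

(iii) Suppose that deterministic front speeds exist in all directions. Then $\partial\Theta^{A,c^*}$ has measure zero, and almost every $\om$ has the following property. Let $A$ be convex, $\alpha>0$, $y_\ve\in B_{1/\alpha}$, and $\psi(\ve)\to0$ as $\ve\to0$. If $u^\ve$ solve \eqref{rde} with
\[
(\theta_0+\alpha)\chi_{A^0_{\psi(\ve)}+y_\ve}\le u^\ve(0,\cdot)\le(1-\alpha)\chi_{B_{\psi(\ve)}(A)+y_\ve},
\]
then, locally uniformly on $([0,\infty)\times\RR^d)\setminus\partial\Theta^{A,c^*}$,
\begin{equation}\label{conv}
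\lim_{\ve\to0}u^\ve(t,x+y_\ve)=\chi_{\Theta^{A,c^*}}(t,x).
\end{equation}

(iv) Suppose that deterministic front speeds exist in all directions. Then a deterministic Wulff shape $\calS$ exists, and
\begin{equation}\label{fg}
w(e)=\inf_{e'\in\Sd,\ e'\cdot e>0}\frac{c^*(e')}{e'\cdot e}.
\end{equation}
If also \eqref{ifg} holds for all $e$ (equivalently, $H$ is convex), then $\Theta^{A,c^*}=\Theta^{A,\calS}$.
\end{thm}

The companion result for non-convex $A$ takes little extra work.

\begin{thm}[{\cite[Theorem 1.6]{LZ}}]\label{main2}
Assume (R1)--(R3), and let $A\subseteq\RR^d$ be open.

(i) If $d\le3$ and $f$ is an ignition reaction satisfying (R4), then every deterministic front speed is exclusive.

(ii) Suppose that deterministic exclusive front speeds exist in all directions. Then Theorem \ref{main}(iii) holds without convexity of $A$, and with the upper bound on the data relaxed to
\[
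u^\ve(0,\cdot)\le\chi_{B_{\psi(\ve)}(A)+y_\ve}+\psi(\ve)\chi_{\RR^d\setminus(B_{\psi(\ve)}(A)+y_\ve)}.
\]
\end{thm}

{\it Remarks.} 1. The exceptional sets of $\om$ in our proofs do not depend on $A$.
\smallskip

2. Besides basic parabolic theory, we quote only the above result from \cite{AW}, the ergodic theorems of Kingman and Wiener, and existence and the cone of dependence for continuous solutions of \eqref{hj}. No result from \cite{LZ} or \cite{Z} is assumed.
\smallskip

3. The paper \cite{LZ} also has extensions to an axiomatically defined class of equations, which we do not discuss.

\subsection{Organization of the paper}
Section \ref{s2} states the quoted results and proves the recentering lemma. Section \ref{s3} contains the bound on the delay and the proofs of Theorems \ref{main}(i) and \ref{main2}(i). In Section \ref{s4} we prove Theorem \ref{main}(ii) and put front speeds in a local form. The aiming lemma and the remaining proofs are in Section \ref{s5}.

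\section{Preliminaries}\label{s2}

Solutions of \eqref{rd} and \eqref{rde} take values in $[0,1]$, and we use the comparison principle freely. We need the following classical facts.

\smallskip
{\it Parabolic estimates} \cite{Lieb}. Solutions of \eqref{rd} satisfy $|\nabla u|+|u_t|\le C(d,M)$ for $t\ge1$. If $v\ge0$ solves $v_t=\Delta v+Vv$ for $t>1$, with $|V|\le M$, then $v(s,x)\le C(d,M,h,\ell)\,v(t,x)$ whenever $s\ge2$ and $0<h\le t-s\le\ell$ (Harnack's inequality).

\smallskip
{\it Ergodic theorems} \cite{Kingman,Becker}. If $\TT$ preserves $\mathbb P$ and $0\le Y_n\in L^1(\Omega)$ satisfy $Y_{m+n}\le Y_m+Y_n\circ\TT^m$, then $Y_n/n$ converges almost surely (Kingman). If $Y\in L^1(\Omega)$, then by (R3) the average of $Y(\TT_z\om)$ over $z\in B_r$ tends almost surely to $\mathbb EY$ as $r\to\infty$ (Wiener).

\smallskip
{\it The limit equation} \cite{CL,Barles}. If $H$ is Lipschitz with constant $L$, then \eqref{hj} has a continuous viscosity solution for any uniformly continuous data. Two continuous solutions that are ordered on $\{t-h\}\times\ov{B_{Lh}(x)}$ are ordered in the same way at $(t,x)$ (the cone of dependence).

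\smallskip
Next come the lower and upper bounds on propagation. Let $a\in(\theta_0,1)$, $\lambda>1/c_0$, and $\eta>0$. By \cite{AW} and $f\ge f_0$, there is $C$ independent of $\om$ such that solutions of \eqref{rd} satisfy
\begin{equation}\label{spread}
u(t,\cdot)\ge a\chi_{B_{R(a)}(y)}\quad\Longrightarrow\quad u(s,x)>1-\eta\ \text{ whenever } s\ge t+\lambda|x-y|+C.
\end{equation}
Let $G_t$ be the heat kernel and $c_1:=4\sqrt M$. If $u,\tilde u$ solve \eqref{rd}, then $(u-\tilde u)_+$ is a subsolution of $v_t=\Delta v+Mv$. So if $u(0,\cdot)\le\tilde u(0,\cdot)$ on $B_r(x)$ and $0<t\le r/c_1$, then
\begin{equation}\label{finite}
u(t,x)-\tilde u(t,x)\le\ee^{Mt}\int_{|z|\ge r}G_t(z)\,dz\le2^{d/2}\ee^{Mt-r^2/(8t)}\le2^{d/2}\ee^{-r/4}.
\end{equation}
For solutions of \eqref{rde} and a fixed $h>0$, this gives, as $\ve\to0$,
\begin{equation}\label{loc}
u^\ve(0,\cdot)\le\tilde u^\ve(0,\cdot)\text{ on }B_{2c_1h}(x)\ \Longrightarrow\ u^\ve\le\tilde u^\ve+o(1)\text{ on }[0,\tfrac32h]\times B_{c_1h/2}(x).
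\end{equation}
We say that $u^\ve$ converges {\it near} $(t,x)$ if it converges uniformly on some neighborhood of $(t,x)$ in $[0,\infty)\times\RR^d$. Neighborhoods never depend on $\ve$.

\begin{lem}\label{center}
Let $\mathcal E\subseteq\Sd$ be countable. For almost every $\om$ and every $y\in\RR^d$, there are $z_\ve\to y$, with $z_\ve=0$ if $y=0$, such that the solutions $U_y^\ve[g]$ of \eqref{rde} with data $g(\ve^{-1}(\cdot-z_\ve))$ satisfy the following for all $t>0$, $x\in\RR^d$, and $e\in\mathcal E$.

(i) If $\calS$ is a deterministic Wulff shape, then near $(t,x)$, the functions $U^\ve_y[g_0]$ tend to $1$ if $x-y\in t\calS$ and to $0$ if $x-y\notin t\ov\calS$.

(ii) If $c^*(e)$ is a deterministic front speed and $a\in(\theta_0,1)$ is rational, then near $(t,x)$, the functions $U^\ve_y[g_{e,a,0}]$ tend to $1$ if $(x-y)\cdot e<c^*(e)t$ and to $0$ if $(x-y)\cdot e>c^*(e)t$.

(iii) If this speed is exclusive and $(x-y)\cdot e>c^*(e)t$, then $(t,x)$ has a neighborhood $N$ with $\lim_{n\to\infty}\limsup_{\ve\to0}\sup_NU^\ve_y[g_{e,1,1/n}]=0$.
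\end{lem}

\begin{proof}
We have $U_0^\ve[g](t,x)=u[g](s,sx/t)$ with $s=t/\ve$, so for $y=0$ the claims follow from Definition \ref{defs}. The value of $a$ is immaterial, since by \eqref{spread} each of $u[g_{e,a,0}]$ and $u[g_e]$ dominates the other after a bounded time shift. More precisely, the claims follow from countably many almost sure limits
\[
X^j_\ve(\om):=\max_{K_j}\operatorname{dist}(U^\ve_0[g^j],I_j)\to0\qquad(j\ge1).
\]
Here $g^j$ is one of the above data, $K_j\subseteq(0,\infty)\times\RR^d$ is a closed rational ball, and $I_j$ is $\{1\}$, $\{0\}$, or $[0,\beta_{K,e}(1/n)]$ with $K=\{x/t-c^*(e)e\mid(t,x)\in K_j\}$.

Let $X_\ve:=\sum_j2^{-j}X_\ve^j$. By (R2), it suffices to find $z_\ve\to y$ with $X_\ve(\TT_{z_\ve/\ve}\om)\to0$. Wiener's theorem for $Y_m:=\sup_{\ve\le1/m}X_\ve$ shows that almost surely, for all $m$ and $r$,
\[
\limsup_{\ve\to0}\frac1{|B_r|}\int_{B_r}X_\ve(\TT_{z/\ve}\om)\,dz\le\mathbb EY_m.
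\]
As $\mathbb EY_m\to0$, the integrand tends to $0$ in $L^1_{\rm loc}$. Hence $\inf_z[\,|z-y|+X_\ve(\TT_{z/\ve}\om)]\to0$ for every $y$, and we let $z_\ve$ attain this infimum up to $\ve$.
\end{proof}

\section{Existence of the Wulff Shape and Exclusivity of Front Speeds}\label{s3}

In this section we assume $d\le3$ and (R4). We first show that at each point, $u$ passes from values near $0$ to values near $1$ in a bounded time. No randomness is involved in this.

\begin{prop}\label{delay}
Let $u$ solve \eqref{rd} with $\theta_1\chi_{B_{R_0}(E)}\le u(0,\cdot)\le\theta_1\chi_{B_R(E)}$, where $E\subseteq\RR^d$ is non-empty and $R\ge R_0$. Let
\[
T(x):=\inf\{t\ge0\mid u(t,\cdot)\ge\theta_1\chi_{B_{R_0}(x)}\}.
\]
For each $\eta>0$ there is $\ell_\eta>0$, independent of $\om$, such that for all $x$,
\[
u(t,x)<\eta\ \text{ if }0<t<T(x)-\ell_\eta,\qquad u(t,x)>1-\eta\ \text{ if }t>T(x)+\ell_\eta.
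\]
\end{prop}

\begin{proof}
We drop $\om$, and let $C$ denote constants depending only on $f_0,M,\zeta,\xi,R_0,R$. Since $\zeta<c_0^2/4$, we can fix
\[
\frac1{c_0}<\lambda<\Lambda<\frac1{2\sqrt\zeta}.
\]
The second claim follows from \eqref{spread}, and so does
\begin{equation}\label{Tlip}
T(x)\le T(y)+\lambda|x-y|+C.
\end{equation}
Also by \eqref{spread}, there is $t_0\in[1,C]$ with $u(s,\cdot)\ge u(0,\cdot)$ for $s\ge t_0$. Therefore
\begin{equation}\label{mono}
u(t+s,\cdot)\ge u(t,\cdot)\qquad\text{for $t\ge0$ and $s\ge t_0$.}
\end{equation}

We use (R4) in the following form: there is a constant $\kappa>0$ such that
\begin{equation}\label{hot}
f(x,a)>\zeta a\quad\Longrightarrow\quad a\ge\kappa\ \text{ and }\ f(x,b)\ge\kappa\text{ whenever }a\le b\le\theta_1.
\end{equation}
Indeed, $f(x,\cdot)\ge\xi_1:=\min\{\xi,\zeta\theta_0\}$ on $[a,\max\{a,\theta_0\}]$, and so $a\ge\xi_1/M$. For larger $b$ we have $f(x,b)\ge\max\{\xi_1-M(b-\theta_0),f_0(b)\}$, which is continuous and positive on $[\theta_0,\theta_1]$.

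For $z\in\mathbb Z^d$ let $Q_z:=z+[-\frac12,\frac12]^d\subseteq B_1(z)$. If $Q_z$ meets $\ov{B_R(E)}$, call $z$ a {\it root} and put $\sigma(z):=0$. As $T=0$ on $E$, we have $T\le C$ at roots. For all other $z$, define the ignition time
\[
\sigma(z):=\inf\{t>0\mid f(x,u(t,x))>\zeta u(t,x)\text{ for some }x\in Q_z\}.
\]
By \eqref{hot} and continuity, this time is positive, and if it is finite, then $u(\sigma(z),\cdot)\ge\kappa$ somewhere in $Q_z$.

\smallskip
{\it Step 1: each ignition has an earlier cause.} By the definition of $\sigma$,
\[
u_t\le\Delta u+\zeta u+M\sum_z\chi_{\{t\ge\sigma(z)\}}\chi_{Q_z},\qquad u(0,\cdot)\le\sum_{\sigma(z)=0}\chi_{Q_z}.
\]
Since $\chi_{Q_z}(y)\le C\ee^{-\sqrt\zeta(y-z)\cdot e}$ for all $e\in\Sd$, we have $\ee^{\zeta s}(G_s*\chi_{Q_z})(x)\le C\ee^{2\zeta s-\sqrt\zeta|x-z|}$. Duhamel's formula and $\sqrt\zeta>2\zeta\Lambda$ now give, for $t>0$,
\[
u(t,x)\le C\sum_{\sigma(z)<t}\ee^{2\zeta(t-\sigma(z))-\sqrt\zeta|x-z|}\le C\sup_{\sigma(z)<t}\ee^{2\zeta(t-\sigma(z)-\Lambda|x-z|)}.
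\]
Thus if $u(t,x)\ge\eta$, then there is $z\in\mathbb Z^d$ with
\begin{equation}\label{cause}
\sigma(z)<t\qquad\text{and}\qquad\sigma(z)+\Lambda|x-z|\le t+C_\eta.
\end{equation}
It is therefore enough to prove $T\le\sigma+C$ on $\mathbb Z^d$, because \eqref{Tlip} and \eqref{cause} then show that $u(t,x)\ge\eta$ implies $T(x)\le t+C_\eta+C$.

Taking $\eta=\kappa$ in \eqref{cause}, we also see that each non-root $z$ with $\sigma(z)<\infty$ has a {\it parent} $z'\in\mathbb Z^d$, which satisfies
\begin{equation}\label{parent}
\sigma(z')<\sigma(z)\qquad\text{and}\qquad\Lambda|z-z'|\le\sigma(z)-\sigma(z')+C.
\end{equation}

\smallskip
{\it Step 2: an ignited cube releases heat until it burns.} We claim that if $z$ is not a root, then
\begin{equation}\label{heat}
\int_{B_{R_0+2}(z)}f(y,u(s,y))\,dy\ge\frac1C\qquad\text{for }\sigma(z)+t_0<s<T(z).
\end{equation}
Pick $t\le s-t_0$ and $x\in Q_z$ with $f(x,u(t,x))>\zeta u(t,x)$. If $u(s,x)\le\theta_1$, then $f(x,u(s,x))\ge\kappa$ by \eqref{mono} and \eqref{hot}. Otherwise, as $s<T(z)$, the function $u(s,\cdot)$ equals $\theta_1$ at some point of $B_{R_0+1}(z)$, where the reaction is at least $f_0(\theta_1)$. In both cases \eqref{heat} follows, because the integrand is non-negative and $C$-Lipschitz for $s\ge1$.

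\smallskip
{\it Step 3: the chain.} Fix $n\in\mathbb N$. The function $T_n:=\min\{T,n\}$ also satisfies \eqref{Tlip}, and $D:=\sup_{\mathbb Z^d}(T_n-\sigma)\in[0,n]$. We must bound $D$ independently of $n$. Choose $z_1$ with $T_n(z_1)-\sigma(z_1)>D-1$, and let $z_{k+1}$ be a parent of $z_k$ as long as $z_k$ is not a root. These points are distinct, since $\sigma$ strictly decreases along the chain. By \eqref{parent}, the choice of $z_1$, and \eqref{Tlip},
\[
\Lambda|z_k-z_1|-Ck\le\sigma(z_1)-\sigma(z_k)\le T_n(z_1)-T_n(z_k)+1\le\lambda|z_k-z_1|+C.
\]
From $\Lambda>\lambda$ and another use of \eqref{Tlip} we obtain
\begin{equation}\label{chain}
|z_k-z_1|\le C_1k\qquad\text{and}\qquad T(z_k)\ge\sigma(z_1)+D-C_1k,
\end{equation}
with a constant $C_1$ that we take to also bound $T$ at roots.

Suppose that $D>C_1(N+1)+t_0+2N^2$ for some $N\in\mathbb N$, and put $t_*:=\sigma(z_1)+t_0+2N^2$. Then $T(z_k)>t_*+C_1$ for $k\le N$. So $z_1,\dots,z_N$ exist and are not roots, and \eqref{heat} holds for each of them at all times in $(t_*-2N^2,t_*)$. The balls $B_{R_0+2}(z_k)$ have bounded overlap. On the $k$-th one, \eqref{chain} gives $G_s(z_1-\cdot)\ge k^{-d}/C$ for $s\in(k^2,2k^2)$. Hence Duhamel's formula and $f\ge0$ yield
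\[
1\ge u(t_*,z_1)\ge\int_0^{2N^2}\!\!\int_{\RR^d}G_s(z_1-y)f(y,u(t_*-s,y))\,dy\,ds\ge\frac1C\sum_{k=1}^Nk^{2-d}.
\]
As $d\le3$, this fails for some $N$ depending only on $C$. Thus $D\le C$, and we let $n\to\infty$.
\end{proof}

The Wulff shape now comes from the usual first passage argument.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $\tau(y,z,\om)$ be the time $T(z)$ for the solution with data $g_0(\cdot-y)$. It satisfies the triangle inequality by comparison, and $\tau(y,z,\om)\le\lambda|y-z|+C$ by \eqref{Tlip}. Hence
\begin{equation}\label{taulip}
|\tau(y,z,\om)-\tau(y',z',\om)|\le\lambda|y-y'|+\lambda|z-z'|+2C.
\end{equation}
Also, $\tau(y,z,\TT_x\om)=\tau(y+x,z+x,\om)$ by (R2). For each $z\in\mathbb Q^d$, Kingman's theorem with $\TT=\TT_z$ shows that $\tau(0,nz,\om)/n$ converges almost surely. Its upper limit is invariant under all $\TT_x$ by \eqref{taulip}, so the limit is a constant $\mu(z)$ by (R3). By \eqref{taulip} again, $\mu$ has a Lipschitz extension to $\RR^d$, and almost surely $\tau(0,rz,\om)/r\to\mu(z)$ locally uniformly in $z$ as $r\to\infty$ through the reals. Thus $\mu$ is positively homogeneous and
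\[
\tau(0,x,\om)=\mu(x)+o(|x|)\qquad\text{as }|x|\to\infty.
\]
From \eqref{finite} with $\tilde u=0$ we get $\mu(x)\ge|x|/c_1$. Proposition \ref{delay} with $E=\{0\}$ now shows that $\calS:=\{\mu<1\}$ is a deterministic Wulff shape, with $w=1/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(i)]
Solve $\varphi''=-f_0(\varphi)$ with $\varphi(0)=\theta_1$ and $\varphi'(0)=0$. By concavity, $\varphi$ decreases to $0$ on some finite interval $[0,s_0]$. Extend it by $\theta_1$ to the left and by $0$ to the right. Then $\varphi(x\cdot e)$ is a subsolution of \eqref{rd}, so the solution $u$ with these data has $u_t\ge0$. Proposition \ref{delay} applies to $u$ with $E=\{x\cdot e<-R_0\}$, and $u\le u[g_e](t_1+\cdot,\cdot)$ for some $t_1$ by \eqref{spread}.

Let $\eta:=\theta/4$ and $\ell:=2\ell_\eta+1$. Suppose that $t\ge\ell+2$ and $u(t,x)\in[2\eta,1-2\eta]$. Then $t\le T(x)+\ell_\eta$, so $u(t-\ell,x)<\eta$. As $u_t$ is bounded, $u(t-h,x)\ge\frac32\eta$ for a fixed $h\in(0,1)$. Hence $u_t(s,x)\ge\eta/(2\ell)$ for some $s\in[t-\ell,t-h]$. Harnack's inequality, applied to the difference quotients of $u$ in time, gives $u_t(t,x)\ge m$ with $m>0$ independent of $(t,x,\om)$.

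Extend $f$ by $0$ for $u>1$, and let $\alpha\in(0,2\eta]$. The difference $f(x,u+\alpha)-f(x,u)$ is at most $M\alpha$, and it is non-positive for $u\notin[2\eta,1-2\eta]$. Therefore
\[
u\big(t_2+(1+M\alpha/m)t,x\big)+\alpha
\]
is a supersolution of \eqref{rd} for any $t_2\ge\ell+2$. For large $t_2$ it initially exceeds $g_{e,1,\alpha}$ by \eqref{spread}, so
\[
u[g_{e,1,\alpha}](t,x)\le u[g_e]\big(t_1+t_2+(1+M\alpha/m)t,x\big)+\alpha.
\]
We can thus take $\beta_{K,e}(\alpha)=\alpha$ if $\alpha\le2\eta$ and $c^*(e)M\alpha/m<\min_{x\in K}x\cdot e$, and $\beta_{K,e}(\alpha)=1$ otherwise.
\end{proof}

\section{From the Wulff Shape to Front Speeds and Their Local Form}\label{s4}

From now on $d$ is arbitrary and only (R1)--(R3) are assumed.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $\om$ as in Lemma \ref{center}, and write $U^\ve_y:=U^\ve_y[g_0]$. Let $p,q\in\calS$ and $s\in(0,1)$. Since $U^\ve_0\to1$ near $(s,sp)$, we have $U_0^\ve(s+\cdot,\cdot)\ge U^\ve_{sp}$ for small $\ve$. Hence $U_0^\ve(1,sp+(1-s)q)\to1$, which forces $sp+(1-s)q\in\ov\calS$. So $\ov\calS$ is convex, and so is its interior $\calS$.

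Let now $e$ be the unit outer normal at $p\in\partial\calS$. Then $c:=p\cdot e=\sup_{q\in\calS}q\cdot e$ is the right-hand side of \eqref{ifg}. We must show that near $(1,x)$, the functions $u^\ve:=U_0^\ve[g_e]$ tend to $1$ if $x\cdot e<c$ and to $0$ if $x\cdot e>c$.

In the first case, pick $q\in\calS$ with $(x-q)\cdot e<0$. Then $u^\ve\ge U^\ve_{x-q}$ for small $\ve$, and $U^\ve_{x-q}\to1$ near $(1,x)$.

In the second case, fix $\delta\in(0,x\cdot e-c)$. As $s\to\infty$, the sets $s(\calS-p)$ increase to an open convex cone. This cone is $\{z\cdot e<0\}$, because $\calS$ has only one supporting hyperplane at $p$. So for some large $s$ and $y:=\delta e-sp$,
\[
\ov{B_{2c_1}(x)}\cap\{z\cdot e\le0\}\subseteq y+s\calS.
\]
Hence $u^\ve(0,\cdot)\le U_y^\ve(s,\cdot)$ on $B_{2c_1}(x)$ for small $\ve$. But $(x-y)\cdot e>(1+s)c$, so $U_y^\ve\to0$ near $(1+s,x)$. By \eqref{loc}, $u^\ve\to0$ near $(1,x)$.
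\end{proof}

For the rest of the paper we assume that deterministic front speeds exist in all directions. For $h>0$, $x\in\RR^d$, and $e\in\Sd$, let
\[
P^\pm(h,x,e):=\{x-hq\mid|q|\le2c_1,\ \pm(q\cdot e-c^*(e))\ge0\}.
\]
These are the parts of $\ov{B_{2c_1h}(x)}$ behind ($+$) and ahead of ($-$) a planar front that will reach $x$ in time $h$.

\begin{lem}\label{local}
The function $c^*$ is Lipschitz, with values in $[c_0,c_1]$. For almost every $\om$, the following holds for all $(h,x,e)$ and all solutions $u^\ve$ of \eqref{rde}, with $\ve\to0$ along any sequence.

(i) If $a>\theta_0$ and $u^\ve(0,\cdot)\ge a$ on a neighborhood of $P^+(h,x,e)$ for small $\ve$, then $u^\ve\to1$ near $(h,x)$.

(ii) If $a<1$, and for small $\ve$ we have $u^\ve(0,\cdot)\le a$ on $\RR^d$ and $u^\ve(0,\cdot)=0$ on a neighborhood of $P^-(h,x,e)$, then $u^\ve\to0$ near $(h,x)$.

(iii) If all the speeds are exclusive and $u^\ve(0,\cdot)\to0$ uniformly on a neighborhood of $P^-(h,x,e)$, then $u^\ve\to0$ near $(h,x)$.
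\end{lem}

\begin{proof}
The bounds on $c^*$ follow from \eqref{spread} and \eqref{finite}. Given $e,e'$, fix $\om$ for which both speeds are attained, and let $s>2c_1|e-e'|/c_0$. Then $\ov{B_{2c_1}}\cap\{z\cdot e'\le0\}\subseteq\{z\cdot e<c^*(e)s\}$, so $U_0^\ve[g_{e'}](0,\cdot)\le U_0^\ve[g_e](s,\cdot)$ on $B_{2c_1}$ for small $\ve$. If $0<r<c^*(e')$, then \eqref{finite} gives
\[
U_0^\ve[g_e](1+s,re)\ge U_0^\ve[g_{e'}](1,re)-o(1)\to1,
\]
whence $r\le(1+s)c^*(e)$. Thus $c^*(e')-c^*(e)\le2c_1^2|e-e'|/c_0$.

Now take $\om$ from Lemma \ref{center} with $\mathcal E$ dense. Put $B:=\ov{B_{2c_1h}(x)}$ and $y_0:=x-c^*(e)he$, so that $P^\pm(h,x,e)=B\cap\{\pm(z-y_0)\cdot e\le0\}$. By compactness, the given neighborhood of this set contains $B\cap\{\pm(z-y)\cdot e'\le0\}$ for all $(y,e')$ in an open set $O\ni(y_0,e)$. Take $y:=y_0\pm\delta e$ with $\delta>0$ small, and then $e'\in\mathcal E$ so close to $e$ that
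\[
(y,e')\in O\qquad\text{and}\qquad\pm\big(c^*(e')h-(x-y)\cdot e'\big)>0.
\]
The points $z_\ve\to y$ from Lemma \ref{center} then satisfy $(z_\ve,e')\in O$ for small $\ve$. We may assume that $a\in(\theta_0,1)$ is rational. At time $0$, on $B$, and for small $\ve$, the function $u^\ve$ now lies above $U^\ve_y[g_{e',a,0}]$ in (i), below it in (ii), and below $U^\ve_y[g_{e',1,1/n}]$ for any fixed $n$ in (iii). The claims follow from \eqref{loc} and Lemma \ref{center}.
\end{proof}

\section{Homogenization by Aiming}\label{s5}

\subsection{Slow and fast sets}
For $Z\subseteq[0,\infty)\times\RR^d$, let $Z_0$ be the closure of $\{x\mid(0,x)\in Z\}$.

\begin{definition}
The set $Z$ is {\it slow} if there is $L$ such that for all $(t,x)\in Z$, $h\in(0,t]$, and $e\in\Sd$, some $q\in\ov{B_L}$ satisfies
\[
(t-h,x-hq)\in Z\qquad\text{and}\qquad q\cdot e\le c^*(e).
\]
It is {\it fast} if the same holds with $q\cdot e\ge c^*(e)$.
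\end{definition}

For example, let $V\subseteq\RR^d$ be compact and convex, and consider the cone
\[
\mathcal C(t,x,V):=\{(t-s,x-sq)\mid0\le s\le t,\ q\in V\},
\]
whose slice at time $0$ is $x-tV$. Since $sV+hV=(s+h)V$, the cone is slow if for each $e$ there is $q\in V$ with $q\cdot e\le c^*(e)$. Likewise, it is fast if for each $e$ there is $q\in V$ with $q\cdot e\ge c^*(e)$.

\begin{lem}\label{aim}
If a slow set $Z$ meets a fast set $Z'$, then $Z_0$ meets $Z'_0$.
\end{lem}

\begin{proof}
Let $(t,x)\in Z\cap Z'$, where we can assume $t>0$, and let $L$ work for both sets. Put $h:=t/n$ and $x_0=x_0':=x$. Given $(t-jh,x_j)\in Z$ and $(t-jh,x_j')\in Z'$ with $j<n$, choose $e\in\Sd$ with $x_j'-x_j=|x_j'-x_j|e$. The definition provides $x_{j+1}=x_j-hq$ and $x'_{j+1}=x'_j-hq'$ with $q\cdot e\le c^*(e)\le q'\cdot e$. Then
\[
|x'_{j+1}-x_{j+1}|^2=|x'_j-x_j|^2-2h|x_j'-x_j|\,(q'-q)\cdot e+h^2|q'-q|^2\le|x'_j-x_j|^2+4L^2h^2.
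\]
So $x_n\in Z_0$ and $x_n'\in Z_0'$ satisfy $|x_n'-x_n|^2\le4L^2t^2/n$. Both lie in the compact set $\ov{B_{Lt}(x)}$, and we let $n\to\infty$.
\end{proof}

\begin{lem}\label{levels}
If $\ov v$ is a continuous viscosity solution of \eqref{hj} and $\kappa\in\RR$, then $\{\ov v\ge\kappa\}$ is slow and $\{\ov v\le\kappa\}$ is fast.
\end{lem}

\begin{proof}
Let $L$ be a Lipschitz constant for $H$, and fix $t,x,h,e$. For smooth non-decreasing $\Phi$, the function $\Phi(c^*(e)(s-t)-(z-x)\cdot e)$ of $(s,z)$ is a classical solution of \eqref{hj}. It equals $\Phi(0)$ at $(t,x)$ and $\Phi(h(q\cdot e-c^*(e)))$ at $(t-h,x-hq)$.

Suppose that $\ov v(t-h,x-hq)<\kappa$ for all $q\in\ov{B_L}$ with $q\cdot e\le c^*(e)$. By compactness, there is $\delta>0$ such that $\ov v(t-h,x-hq)\le\kappa-\delta$ for all $q\in\ov{B_L}$ with $h(q\cdot e-c^*(e))\le\delta$. Take $\Phi$ equal to $\kappa-\delta$ on $(-\infty,0]$ and sufficiently large on $[\delta,\infty)$. The cone of dependence gives $\ov v(t,x)\le\Phi(0)<\kappa$, so $\{\ov v\ge\kappa\}$ is slow. The second claim is symmetric, with $\Phi$ equal to $\kappa+\delta$ on $[0,\infty)$ and sufficiently negative on $(-\infty,-\delta]$.
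\end{proof}

These two lemmas give all that we need to know about $\Theta^{A,c^*}$. Let
\begin{equation}\label{S}
\calS:=\{x\mid x\cdot e<c^*(e)\text{ for all }e\in\Sd\}.
\end{equation}
This is an open bounded convex set containing $0$. Its radial function $w$ is therefore continuous and positive, and it is given by \eqref{fg}. Formula \eqref{ifg} for all $e$ says that $H$ is the support function of $\calS$, which holds precisely when $H$ is convex.

\begin{lem}\label{theta}
Let $A$ be open and let $\calS$ be from \eqref{S}.

(i) $\Theta^{A,\calS}\subseteq\Theta^{A,c^*}$, with equality if \eqref{ifg} holds for all $e$.

(ii) $\Theta^{A,c^*}$ does not depend on $\ov v_0$, its closure is $\{\ov v\ge0\}$, and its boundary has measure zero.
\end{lem}

\begin{proof}
(i) Let $t>0$, $q\in\calS$, and $x-tq\in A$. By Lemma \ref{aim}, the slow set $\mathcal C(t,x,\{q\})$ cannot meet the fast set $\{\ov v\le0\}$, so $\ov v(t,x)>0$. Conversely, let \eqref{ifg} hold for all $e$ and let $\kappa:=\ov v(t,x)>0$. Then $\mathcal C(t,x,\ov\calS)$ is fast and meets the slow set $\{\ov v\ge\kappa\}$. Hence $x\in A+t\ov\calS=A+t\calS$.

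(ii) Let $\ov v'$ be the solution for any other admissible data, and let $h>0$. By (i), $\ov v'(h,\cdot)>0$ on $A+h\calS\supseteq\ov A$. Lemma \ref{aim} for $\{\ov v\ge0\}$ and $\{\ov v'(h+\cdot,\cdot)\le0\}$ now gives
\[
\ov v(t,x)\ge0\quad\Longrightarrow\quad\ov v'(t+h,x)>0\text{ for all }h>0.
\]
As $\Theta^{A,c^*}$ is open, this proves independence of $\ov v_0$. With $\ov v'=\ov v$, it identifies the closure and shows that each function $\ov v(\cdot,x)$ has at most one zero. So $\partial\Theta^{A,c^*}\subseteq\{\ov v=0\}\cup\{t=0\}$ has measure zero by Fubini's theorem.
\end{proof}

\subsection{Homogenization for (\ref{rd})}
We fix any $\om$ for which Lemma \ref{local} holds.

\begin{proof}[Proof of Theorems \ref{main}(iii) and \ref{main2}(ii)]
It suffices to prove \eqref{conv} along a subsequence of any sequence $\ve\to0$, so assume that $y_\ve\to y$. Since \eqref{hj} is translation invariant, we can replace $(A,y_\ve)$ by $(A+y,y_\ve-y)$ and assume $y=0$. For small $\ve$, any given compact subset of $A$ then lies in $A^0_{\psi(\ve)}+y_\ve$, and any given compact subset of $\RR^d\setminus\ov A$ misses $B_{\psi(\ve)}(A)+y_\ve$. By Lemma \ref{theta}(ii), it remains to show that $u^\ve\to1$ near each point of $\Theta^{A,c^*}$ and $u^\ve\to0$ near each point of $\{\ov v<0\}$.

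\smallskip
{\it Convergence to $1$.} Let $Z'$ consist of $\{0\}\times(\RR^d\setminus A)$ and of those $(t,x)$ with $t>0$ near which $u^\ve\to1$ fails. Suppose that $0<h\le t$ and the compact set $\{t-h\}\times P^+(h,x,e)$ misses $Z'$. Then Lemma \ref{local}(i) applies to $u^\ve(t-h+\cdot,\cdot)$ and gives $(t,x)\notin Z'$. This says that $Z'$ is fast, with $L=2c_1$. By Lemma \ref{aim}, $Z'$ misses the slow set $\{\ov v\ge\kappa\}$ for every $\kappa>0$, as required.

\smallskip
{\it Convergence to $0$ in Theorem \ref{main}(iii).} Let $\kappa:=\ov v(t,x)<0$. If $t=0$, use \eqref{loc} with $\tilde u^\ve=0$ and a small $h$. If $t>0$, consider the compact convex (possibly empty) set
\[
V:=\{q\in\ov{B_{2c_1}}\mid x-tq\in\ov A\}.
\]
If $P^-(t,x,e)$ met $\ov A$ for every $e$, then $\mathcal C(t,x,V)$ would be slow and would meet the fast set $\{\ov v\le\kappa\}$ at $(t,x)$. Lemma \ref{aim} forbids this because $\ov v_0\ge0$ on $x-tV$. So some $P^-(t,x,e)$ misses $\ov A$, and Lemma \ref{local}(ii) applies.

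\smallskip
{\it Convergence to $0$ in Theorem \ref{main2}(ii).} Let $Z$ consist of $\{0\}\times\ov A$ and of those $(t,x)$ with $t>0$ near which $u^\ve\to0$ fails. As above, Lemma \ref{local}(iii) says that $Z$ is slow. So it misses the fast set $\{\ov v\le\kappa\}$ for every $\kappa<0$, which settles the points with $t>0$.

For a point $(0,x)$ with $x\notin\ov A$, let $\tilde u^\ve$ solve \eqref{rde} with the constant data $\psi(\ve)$. Lemma \ref{local}(iii) gives $\tilde u^\ve\to0$ near $(1,x)$. Since $f\ge0$, these solutions are non-decreasing in time, so they also tend to $0$ near $(0,x)$. By \eqref{loc} with a small $h$, so do the $u^\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
By Lemma \ref{theta}(i), we only need to show that $\calS$ from \eqref{S} is the Wulff shape. Let $u^\ve:=U_0^\ve[g_0]$.

If $x\in\calS$, pick $s\in(0,1)$ with $x\in(1-s)\calS$ and let $A':=B_{c_0s/2}$. By \eqref{spread}, $u^\ve(s,\cdot)\ge\theta_1\chi_{A'}$ for small $\ve$. Lemma \ref{theta}(i) gives $(1-s,x)\in\Theta^{A',c^*}$, so $u^\ve\to1$ near $(1,x)$ by Theorem \ref{main}(iii) and comparison.

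If $x\notin\ov\calS$, then $x\cdot e>c^*(e)$ for some $e$. Thus $0\notin P^-(1,x,e)$, and Lemma \ref{local}(ii) shows that $u^\ve\to0$ near $(1,x)$. Finally, $u^\ve(1,\cdot)\to0$ uniformly outside $B_{2c_1}$ by \eqref{finite}. Compactness now yields both limits in Definition \ref{defs}(i), with $t=1/\ve$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
D.~G. Aronson and H.~F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. in Math. \textbf{30} (1978), 33--76.

\bibitem{Barles}
G.~Barles, \emph{An introduction to the theory of viscosity solutions for first-order Hamilton-Jacobi equations and applications}, Hamilton-Jacobi equations: approximations, numerical analysis and applications, Lecture Notes in Math., vol.~2074, Springer, 2013.

\bibitem{BSS}
G.~Barles, H.~M. Soner, and P.~E. Souganidis, \emph{Front propagation and phase field theory}, SIAM J. Control Optim. \textbf{31} (1993), 439--469.

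\bibitem{BS}
G.~Barles and P.~E. Souganidis, \emph{A new approach to front propagation problems: theory and applications}, Arch. Rational Mech. Anal. \textbf{141} (1998), 237--296.

\bibitem{Becker}
M.~E. Becker, \emph{Multiparameter groups of measure-preserving transformations: a simple proof of Wiener's ergodic theorem}, Ann. Probab. \textbf{9} (1981), 504--509.

\bibitem{CL}
M.~G. Crandall and P.-L. Lions, \emph{Viscosity solutions of Hamilton-Jacobi equations}, Trans. Amer. Math. Soc. \textbf{277} (1983), 1--42.

\bibitem{GF}
J.~G\"artner and M.~I. Freidlin, \emph{The propagation of concentration waves in periodic and random media}, Dokl. Akad. Nauk SSSR \textbf{249} (1979), 521--525.

\bibitem{GHR1}
H.~Guo, F.~Hamel, and L.~Rossi, \emph{Reaction-diffusion equations in periodic media: convergence to pulsating fronts}, arXiv:2505.19726.

\bibitem{GHR2}
H.~Guo, F.~Hamel, and L.~Rossi, \emph{Reaction-diffusion equations in periodic media: spreading speeds and spreading sets}, arXiv:2609.18795.

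\bibitem{Kingman}
J.~F.~C. Kingman, \emph{The ergodic theory of subadditive stochastic processes}, J. Roy. Statist. Soc. Ser. B \textbf{30} (1968), 499--510.

\bibitem{KS}
N.~N. Krasovskii and A.~I. Subbotin, \emph{Game-theoretical control problems}, Springer, New York, 1988.

\bibitem{Lieb}
G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{LZ}
J.~Lin and A.~Zlato\v s, \emph{Stochastic homogenization for reaction-diffusion equations}, Arch. Ration. Mech. Anal. \textbf{232} (2019), 813--871; arXiv:1712.09674.

\bibitem{Maker}
P.~T. Maker, \emph{The ergodic theorem for a sequence of functions}, Duke Math. J. \textbf{6} (1940), 27--30.

\bibitem{R}
L.~Rossi, \emph{The Freidlin-G\"artner formula for general reaction terms}, Adv. Math. \textbf{317} (2017), 267--298.

\bibitem{S}
A.~I. Subbotin, \emph{Minimax solutions of first-order partial differential equations}, Russian Math. Surveys \textbf{51} (1996), no.~2, 283--313.

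\bibitem{W}
H.~F. Weinberger, \emph{On spreading speeds and traveling waves for growth and migration models in a periodic habitat}, J. Math. Biol. \textbf{45} (2002), 511--548.

\bibitem{ZZ}
Y.~P. Zhang and A.~Zlato\v s, \emph{Long time dynamics for combustion in random media}, Arch. Ration. Mech. Anal. \textbf{243} (2022), 33--94; arXiv:2008.02391.

\bibitem{Z}
A.~Zlato\v s, \emph{Propagation of reactions in inhomogeneous media}, Comm. Pure Appl. Math. \textbf{70} (2017), 884--949; arXiv:1401.1175.

\end{thebibliography}

\end{document}
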